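\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\F{{\mathcal F}}
\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\ba{{\boldsymbol a}}
\def\bb{{\boldsymbol b}}
\def\be{{\boldsymbol e}}
\def\bp{{\boldsymbol p}}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\bx{{\boldsymbol x}}
\def\bwy{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}

\begin{document}

\title[The covering radius bound for the Frobenius number]{A short proof of the covering radius bound for the Frobenius number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukshansky and Robins bounded the Frobenius number of relatively prime integers $1 < a_1 < \dots < a_N$ in terms of the covering radius $R$ of their null-lattice. Their proof, like the later ones, depends on the volume and surface area of a simplex. We show, straight from the definition of $R$, that the Frobenius number is less than $2R(a_1+\dots+a_{N-1})$. A one-line inequality then gives their theorem, with its factor $N-1$ replaced by~$2$. With one use of the Cauchy--Schwarz inequality, the argument also gives the sharper form of the bound due to Aliev and Henk.
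\end{abstract}

\maketitle

\section{Introduction}

Let $N \geq 3$, and let $\ba = (a_1,\dots,a_N)$ be a tuple of relatively prime integers with $2 \leq a_1 < \dots < a_N$. Put $L_{\ba}(\bx) = \sum_{i=1}^N a_i x_i$, and call an integer {\it representable} if it equals $L_{\ba}(\bx)$ for some $\bx \in \zed_{\geq 0}^N$. The largest integer that is not representable is the {\it Frobenius number} $\F = \F(\ba)$. For two generators the corresponding number is $a_1a_2-a_1-a_2$, a formula attributed to Sylvester. For more generators one usually settles for estimates. Upper bounds in terms of the $a_i$ alone include those of Brauer \cite{brauer}, of Erd\H{o}s and Graham \cite{erdos}, and recently of Chen, Hu, Mao and Zhang \cite{chen}.
\smallskip

The bound considered here involves the hyperplane and the lattice
$$V_{\ba} = \{ \bx \in \real^N : L_{\ba}(\bx) = 0 \}, \qquad \Lambda_{\ba} = V_{\ba} \cap \zed^N.$$
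This {\it null-lattice} $\Lambda_{\ba}$ has full rank in $V_{\ba}$. Its {\it covering radius} is
\begin{equation}
\label{cover}
R_{\ba} = \max_{\bv \in V_{\ba}} \ \min_{\bz \in \Lambda_{\ba}} \|\bv - \bz\|,
\end{equation}
where $\|\ \|$ is the Euclidean norm. Equivalently, $R_{\ba}$ is the least radius for which the closed balls centered at the points of $\Lambda_{\ba}$ cover $V_{\ba}$. The main theorem of Fukshansky and Robins \cite[Theorem~1.1]{fr} is the inequality
\begin{equation}
\label{fr_bound}
\F \leq \left[ \frac{(N-1) R_{\ba}}{\|\ba\|} \sum_{i=1}^N a_i \sqrt{\|\ba\|^2 - a_i^2} + 1 \right],
\end{equation}
in which $[\ ]$ is the integer part. To prove it, they find the volume and surface area of the simplex $S(t) = \{ \bx \in \real_{\geq 0}^N : L_{\ba}(\bx) = t \}$ from a Gram determinant, which they evaluate by induction. An isoperimetric inequality then tells them when $S(t)$ contains a ball of radius $R_{\ba}$.

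We know of two later derivations. Fukshansky and Sch\"urmann \cite{fs} insert the same volume and surface area into a lattice point inequality of Gritzmann. Aliev and Henk \cite[Section~2]{ah_average} start from Kannan's theorem \cite[Theorem~2.5]{kannan}, which expresses $\F + \sum_i a_i$ as the covering radius of a simplex. They combine it with the exact inradius of $S(1)$, for which they refer to the calculation in \cite{fr}, and obtain an estimate equivalent to
\begin{equation}
\label{ah_bound}
\F \leq \frac{R_{\ba}}{\|\ba\|} \sum_{i=1}^N a_i \sqrt{\|\ba\|^2 - a_i^2} - \sum_{i=1}^N a_i.
\end{equation}
\smallskip

Our aim is to prove (\ref{fr_bound}) without volumes, determinants, inradii or Kannan's theorem. We do so by passing through a simpler intermediate bound.

\begin{thm} \label{main} Let $N \geq 3$, and let $2 \leq a_1 < \dots < a_N$ be integers with greatest common divisor $1$. Then
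\begin{equation}
\label{bound}
\F < 2R_{\ba} \sum_{i=1}^{N-1} a_i \leq \frac{2R_{\ba}}{\|\ba\|} \sum_{i=1}^N a_i \sqrt{\|\ba\|^2 - a_i^2}.
\end{equation}
In particular, (\ref{fr_bound}) holds.
\end{thm}

The idea is as follows. Take the real solution of $L_{\ba}(\bx) = t$ whose first $N-1$ coordinates all equal $R_{\ba}$, and round it to a nearest integer solution. These coordinates now lie between $0$ and $2R_{\ba}$. The last one needs no distance estimate, because for large $t$ the equation itself makes it non-negative.

Both ingredients have precedents. The rounding step is already in \cite{fr}, and it is the basis of the algorithm in \cite{ah_lll}. Aliev and Henk \cite[proof of Theorem~1.1]{ah_feasibility} use a ball around a point with all $N$ coordinates equal, which in our setting gives $\F \leq R_{\ba} \sum_{i=1}^N a_i$. That estimate is weaker than (\ref{fr_bound}) when $a_N$ is much larger than the other entries. Confining all variables but one to a box and solving for the remaining one is also a classical device. It underlies Brauer's bound; see \cite{aliev} for a lattice treatment. Our observation is that leaving out the variable with the {\it largest} coefficient removes $a_N$ from the estimate, and that this is all that (\ref{fr_bound}) requires. What we offer is the proof, since the inequality itself can also be deduced from (\ref{ah_bound}).
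\smallskip

Section~2 contains the whole proof of Theorem \ref{main}, and the other two sections are complements. In section~3 we recover (\ref{ah_bound}) by rounding a different point. In section~4 we give a family of tuples showing that the constant $2$ in the first inequality of (\ref{bound}) cannot be lowered for any $N$.

\section{Proof of Theorem \ref{main}}

We first transfer definition (\ref{cover}) to the hyperplanes parallel to $V_{\ba}$.

\begin{lem} \label{round} If $\bwy \in \real^N$ and $t = L_{\ba}(\bwy)$ is an integer, then there is an $\bx \in \zed^N$ with $L_{\ba}(\bx) = t$ and $\|\bx - \bwy\| \leq R_{\ba}$.
\end{lem}

\begin{proof}
Since the $a_i$ are relatively prime, $L_{\ba}(\bu) = t$ for some $\bu \in \zed^N$. The point $\bwy - \bu$ lies in $V_{\ba}$, so it is within distance $R_{\ba}$ of some $\bz \in \Lambda_{\ba}$. Take $\bx = \bu + \bz$.
\end{proof}

Let $t \geq 2R_{\ba} \sum_{i=1}^{N-1} a_i$ be an integer. Apply Lemma \ref{round} to $\bwy = (R_{\ba},\dots,R_{\ba},y_N)$, where $y_N$ is chosen so that $L_{\ba}(\bwy) = t$. For $i < N$ the resulting integer point $\bx$ satisfies $|x_i - R_{\ba}| \leq \|\bx - \bwy\| \leq R_{\ba}$, that is, $0 \leq x_i \leq 2R_{\ba}$. Hence also
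$$a_N x_N = t - \sum_{i=1}^{N-1} a_i x_i \geq t - 2R_{\ba} \sum_{i=1}^{N-1} a_i \geq 0.$$
Thus $t$ is representable, which proves the first inequality of (\ref{bound}).

The second follows from $\sqrt{s} \geq s$ for $0 \leq s \leq 1$, together with $\sum_i a_i^3 \leq a_N \|\ba\|^2$:
$$\sum_{i=1}^N a_i \sqrt{1 - \frac{a_i^2}{\|\ba\|^2}} \ \geq\ \sum_{i=1}^N a_i - \sum_{i=1}^N \frac{a_i^3}{\|\ba\|^2} \ \geq\ \sum_{i=1}^{N-1} a_i.$$
Finally, (\ref{bound}) implies (\ref{fr_bound}) because $2 \leq N-1$ and $s < [s+1]$ for every real $s$. \qed

\section{The Aliev--Henk bound}

Write $c_i = \sqrt{1 - a_i^2/\|\ba\|^2}$. In section~2 we bounded each coordinate of a vector by the length of that vector. Within $V_{\ba}$ one gains a factor $c_i$, and this is enough for~(\ref{ah_bound}).

\begin{prop}[Aliev and Henk \cite{ah_average}] \label{sharp} Under the hypotheses of Theorem \ref{main},
$$\F \leq \sum_{i=1}^N a_i (c_i R_{\ba} - 1).$$
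\end{prop}

\begin{proof}
Let $\be_i$ be the $i$-th standard basis vector. The vector $\bp_i = \be_i - a_i \ba/\|\ba\|^2$ has length $c_i$, so the Cauchy--Schwarz inequality gives
$$|v_i| = |\langle \bv, \bp_i \rangle| \leq c_i \|\bv\| \quad \text{for all } \bv \in V_{\ba}.$$
Let $t > \sum_i a_i (c_i R_{\ba} - 1)$ be an integer. For a suitable $\varepsilon > 0$, the point $\bwy$ with coordinates $y_i = c_i R_{\ba} - 1 + \varepsilon$ satisfies $L_{\ba}(\bwy) = t$. Take $\bx$ from Lemma \ref{round}. Since $\bx - \bwy \in V_{\ba}$, we have $x_i \geq y_i - c_i R_{\ba} > -1$ for every $i$. The $x_i$ are integers, so they are non-negative, and $t$ is representable.
\end{proof}

{\it Remark.} Up to scaling, the $\bp_i$ are the facet normals of $S(t)$ and $(c_1,\dots,c_N)$ is its incenter. Both appear in \cite[Section~6]{ah_lll}, where the incenter is obtained from the volume formula for the inradius. Notice also that
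\begin{equation}
\label{compare}
\sum_{i=1}^N a_i c_i \leq 2 \sum_{i=1}^{N-1} a_i,
\end{equation}
because $c_i \leq 1$ and $a_N c_N \leq (a_1^2 + \dots + a_{N-1}^2)^{1/2} \leq a_1 + \dots + a_{N-1}$. The first bound of Theorem \ref{main} therefore lies between (\ref{ah_bound}) and (\ref{fr_bound}).

\section{An extremal family}

Although the estimates of section~2 are crude, they produce the right constant.

\begin{prop} \label{extremal} For each fixed $N \geq 3$,
$$\sup_{\ba} \frac{\F(\ba)}{R_{\ba} \sum_{i=1}^{N-1} a_i} = 2,$$
where $\ba$ runs over the tuples allowed in Theorem \ref{main}.
\end{prop}

\begin{proof}
The supremum is at most $2$ by Theorem \ref{main}. For relatively prime integers $d \geq N-1$ and $m > d^2$, put
$$\bb = (1,\dots,N-2,d) \in \zed^{N-1}, \qquad \ba = (d\bb, m) \in \zed^N.$$
The first $N-1$ entries of $\ba$ are multiples of $a_1 = d$, so Sylvester's formula gives $\F(\ba) = (d-1)m - d$.

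To estimate $R_{\ba}$, define $V_{\bb}$, $\Lambda_{\bb}$ and $R_{\bb}$ in $\real^{N-1}$ as in section~1, and consider
$$\bw = \left( -\frac{m\bb}{\|\bb\|^2},\ d \right) \in V_{\ba}, \qquad \bz = (-m,0,\dots,0,d) \in \Lambda_{\ba}.$$
Given $\bv \in V_{\ba}$, write $v_N = (k+s)d$ with $k \in \zed$ and $|s| \leq \frac{1}{2}$. Then $\bv - k\bz - s\bw$ lies in $V_{\bb} \times \{0\}$, and so it is within distance $R_{\bb}$ of $\Lambda_{\bb} \times \{0\} \subset \Lambda_{\ba}$. Consequently
$$R_{\ba} \leq \frac{\|\bw\|}{2} + R_{\bb} \leq \frac{m}{2\|\bb\|} + \frac{d}{2} + R_{\bb}.$$
Keeping $d$ fixed and letting $m$ grow through integers prime to $d$, we obtain
$$\liminf_{m \to \infty} \frac{\F(\ba)}{R_{\ba} \sum_{i=1}^{N-1} a_i} \geq 2 \cdot \frac{d-1}{d} \cdot \frac{\|\bb\|}{b_1 + \dots + b_{N-1}}.$$
The right hand side tends to $2$ as $d \to \infty$.
\end{proof}

By (\ref{compare}), the same family shows that for no $N \geq 3$ can the first term of (\ref{ah_bound}) be multiplied by a constant less than $1$.

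\end{document}
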